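\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sg}{\mathfrak{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\Risk}{Risk}

\title{\bf The Spectrum of the Mallows Kernel\\ with Applications to Learning from Rankings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limiting eigenvalue distribution of the Mallows kernel, the analogue of the Gaussian kernel for rankings of $n$ items. Its $n!\times n!$ matrix is also Zagier's Gram matrix and the Varchenko matrix of the braid arrangement. The determinant has been known since 1992, but the distribution of the eigenvalues has not. At every fixed bandwidth, we show that the eigenvalues are asymptotically log-normal and satisfy a large deviation principle. The approximation is a Gaussian coupling with error $O(\log^2 n)$, against fluctuations of exact order $\sqrt n$. As an application, we show that the risk of Gaussian process regression on rankings falls from one to zero at a sharp threshold, with a Gaussian profile.
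\end{abstract}

\section{Introduction and related work}

This paper is about the eigenvalues of one matrix. Its rows and columns are indexed by the rankings of $n$ items, and its $(x,y)$ entry is $q^{d(x,y)}$, where $d$ counts the pairs of items that $x$ and $y$ order differently. In statistics it is the Mallows kernel \citep{jiao2015}, used for regression, testing and optimization over rankings \citep{mania2018,deshwal2022}. In mathematical physics it is the Gram matrix of the $q$-commutation relations \citep{bs1991,zagier1992}. In combinatorics it is the bilinear form of \citet{varchenko1993} for the braid arrangement.

The statistical behavior of a kernel is governed by how its eigenvalues decay. \citet{mania2018} set out to understand this decay for kernels on rankings. They characterized the spectrum of the Kendall kernel, while for the Mallows kernel they proved that every eigenvalue is positive. The kernel is not invariant under conjugation, so the characters of the symmetric group do not diagonalize it. We ask how its $n!$ eigenvalues are distributed when $n$ is large.

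Our main contribution answers this question for every fixed $q\in(0,1)$. The logarithm of a uniformly chosen eigenvalue is within $O(\log^2 n)$, in mean, of a Gaussian with mean $-an$ and variance $vn$. Here $a$ is explicit and $v>0$. We also prove a large deviation principle, and a second Gaussian approximation for the eigenvalues that carry the trace. The second approximation holds for uniform rankings and for rankings that cluster around a consensus.

The proof has three parts. Cutting the positions into two intervals changes the law of the log-eigenvalue by a bounded amount. Any sequence of laws with this property can be coupled with a Gaussian, provided that its variance grows linearly. The third part proves that linear growth, by a Cram\'er--Rao argument with test operators that are nearly local.

We then apply the result to regression on rankings. Under a Gaussian process prior with the Mallows kernel, we determine the logarithm of the sample size needed for any given risk, through its second order term.

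Earlier work on this matrix is largely algebraic. \citet{zagier1992} and \citet{varchenko1993} computed its determinant. \citet{bs1991} and \citet{zagier1992} proved positivity, and the inequality of \citet{bozejko1998} bounds the eigenvalues below by $e^{-O(n)}$. \citet{bs1994} and \citet{meljanac2003} gave formulas for the inverse. \citet{hanlon1998} studied the null space at roots of unity, and \citet{reiner2014} studied the spectra of related matrices in which $d$ is not exponentiated. These results give the mean of the log-eigenvalues and confine them to an interval of length $O(n)$. To our knowledge, neither a limit law nor the order of their variance was known.

One ingredient is not new. Lemma~\ref{lem:shuffle}, a uniform bound on shuffle operators and their inverses, appears in recent work of \citet{kumar2026} on $q$-Araki--Woods algebras. We include a short proof. Gaussian limits are also known for the spectra of sums of local operators \citep{hartmann2004}. They do not apply directly, because the logarithm of our matrix is not given as such a sum.

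Section~\ref{sec:model} sets up the problem. Section~\ref{sec:main} states the limit laws, and Section~\ref{sec:couplings} states the three results behind them. Section~\ref{sec:app} gives the application. Proofs are in the appendices.

\section{Model and assumptions}\label{sec:model}

A ranking is a permutation $x\in\Sg_n$, where $x(i)$ is the item in position $i$. Let $\ell(w)$ be the number of inversions of $w$, so that $d(x,y)=\ell(x^{-1}y)$. We write $G$ for a standard Gaussian and $\Phi$ for its distribution function. The positive constants $C$ and $c$ depend only on the parameters $q$ and $p$ below, unless stated otherwise, and may vary from line to line.

\subsection{Previous work: An exact determinant}

Fix $q\in(0,1)$ and let $K_n(x,y)=q^{d(x,y)}$.\footnote{Conjugation by the diagonal matrix of signs replaces $q$ by $-q$, so negative $q$ gives the same spectrum.} \citet{zagier1992} proved that $K_n$ is positive definite and that
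\begin{equation}\label{eq:det}
\det K_n=\prod_{k=1}^{n-1}\bigl(1-q^{k(k+1)}\bigr)^{n!\,(n-k)/(k(k+1))}.
\end{equation}
We denote the eigenvalues by $\lambda_1\ge\dots\ge\lambda_{n!}>0$.

\subsection{Goal: Two spectral laws}

In statistical applications the rankings have a distribution. We take the model of \citet{mallows1957}, $\pi_n(x)\propto p^{\ell(x)}$, with fixed $p\in(0,1]$. The case $p=1$ is uniform, and smaller $p$ means stronger consensus. Let $D$ be the diagonal matrix with entries $\pi_n(x)$. The integral operator of the kernel on $L^2(\pi_n)$ is unitarily equivalent to
\[
T_n=D^{1/2}K_nD^{1/2}.
\]
Its eigenvalues $\nu_1\ge\dots\ge\nu_{n!}>0$ sum to one.

\begin{definition}[Counting law and trace law]
Let $L_n=\log\lambda_J$, where $J$ is uniform on $\{1,\dots,n!\}$. Let $M_n=-\log\nu_J$, where instead $\PP(J=j)=\nu_j$.
\end{definition}

The law of $L_n$ describes a typical eigenvalue. The law of $M_n$ describes the eigenvalues that carry the trace, and these determine how well the kernel can be approximated at low rank. Our goal is to find both laws.

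\section{Limit laws for the spectrum}\label{sec:main}

\subsection{Main result: Log-normal eigenvalues}

\begin{theorem}[Counting law]\label{thm:count}
Let $q\in(0,1)$ and put
\[
a=-\sum_{k=1}^\infty\frac{\log(1-q^{k(k+1)})}{k(k+1)}.
\]
There is $v=v(q)>0$ such that, for every $n\ge2$, we have $|\sd(L_n)-\sqrt{vn}|\le C$, and there is a coupling with
\[
\E\bigl|L_n+an-\sqrt{vn}\,G\bigr|\le C\log^2 n.
\]
\end{theorem}

In particular $(L_n+an)/\sqrt{vn}$ converges in law to $G$. Since the quantile coupling minimizes the mean error, the theorem also locates the ordered eigenvalues:
\[
\int_0^1\Bigl|\log\lambda_{\lceil t\,n!\rceil}+an-\sqrt{vn}\,\Phi^{-1}(1-t)\Bigr|\,dt\le C\log^2 n.
\]
The eigenvalues average to one, yet almost all of them are exponentially small. The next result counts those at other exponential scales.

\subsection{Large deviations describe atypical eigenvalues}

\begin{theorem}[Large deviations]\label{thm:ldp}
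There is a differentiable convex function $\Lambda:\R\to\R$ such that, for all $n\ge1$ and $s\in\R$,
\[
\Bigl|\log\Bigl(\frac1{n!}\sum_j\lambda_j^{s}\Bigr)-n\Lambda(s)\Bigr|\le C|s|.
\]
The variables $L_n/n$ satisfy the large deviation principle with speed $n$ and rate function $\Lambda^*(t)=\sup_s\{st-\Lambda(s)\}$.
\end{theorem}

\subsection{The trace lies in a Gaussian window}

\begin{theorem}[Trace law]\label{thm:trace}
Let $q\in(0,1)$ and $p\in(0,1]$. There are constants $h>0$ and $\bar v>0$, depending on $(p,q)$, with the following property. Put
\[
b_n=\begin{cases}\log n!-hn&\text{if }p=1,\\ hn&\text{if }p<1.\end{cases}
\]
For every $n\ge2$, we have $|\E M_n-b_n|\le C$ and $|\sd(M_n)-\sqrt{\bar vn}|\le C$, and there is a coupling with
\[
\E\bigl|M_n-b_n-\sqrt{\bar vn}\,G\bigr|\le C\log^2 n.
\]
\end{theorem}

For uniform rankings, the trace is thus spread over about $n!\,e^{-hn}$ eigenvalues. Under a consensus it is spread over about $e^{hn}$.

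\section{Nonasymptotic couplings}\label{sec:couplings}

Theorems~\ref{thm:count} and~\ref{thm:trace} rest on a property that the two laws share.

\begin{definition}[Almost additivity]\label{def:aa}
A sequence of finitely supported real random variables $(V_n)$, with $V_1=0$, is \emph{almost additive} with constant $c_0$ if the following holds for all $m,n\ge1$. There is a coupling of $V_{m+n}$ with independent copies $V_m,V_n'$ such that $\|V_{m+n}-V_m-V_n'\|_{L^4}\le c_0$.
\end{definition}

\subsection{Cutting the positions in two}

\begin{proposition}[Spectral laws are almost additive]\label{prop:aa}
\leavevmode
\begin{enumerate}
\item[(a)] There is $A=A(q)\ge1$ such that, for all $m,n\ge1$, some coupling satisfies $|L_{m+n}-L_m-L_n'|\le\log A$ surely, with $L_m,L_n'$ independent.
\item[(b)] If $p<1$, then $(M_n)$ is almost additive. If $p=1$, then $(M_n-\log n!)$ is almost additive.
\end{enumerate}
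\end{proposition}

\subsection{From almost additivity to a Gaussian}

\begin{proposition}[Abstract Gaussian coupling]\label{prop:gauss}
Let $(V_n)$ be almost additive with constant $c_0$. There are $\mu\in\R$ and $v\ge0$ with
\[
|\E V_n-\mu n|\le c_0,\qquad|\sd(V_n)-\sqrt{vn}|\le4c_0
\]
for all $n$. If $v>0$, then for every $n\ge2$ some coupling satisfies
\[
\E|V_n-\mu n-\sqrt{vn}\,G|\le C(c_0,v)\log^2n.
\]
\end{proposition}

\subsection{The variance grows linearly}

Almost additivity does not force $v>0$. The error at each cut is of the same order as the variance contributed by each position, so the two could cancel. We rule this out.

\begin{proposition}[Variance lower bound]\label{prop:var}
For all $n\ge3$, we have $\Var(L_n)\ge cn$ and $\Var(M_n)\ge cn$.
\end{proposition}

\section{Application: Learning from rankings}\label{sec:app}

Let $f$ be a centered Gaussian process on $\Sg_n$ with covariance $K_n$. We observe $Y_i=f(X_i)+\varepsilon_i$ for $i\le N$. The $X_i$ have law $\pi_n$, the $\varepsilon_i$ have law $\mathcal N(0,\gamma^2)$ with $\gamma>0$, and these variables and $f$ are all independent. Let $\hat f$ be the posterior mean, which is a kernel ridge estimator. Define
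\[
\Risk_n(N)=\E\|\hat f-f\|^2_{L^2(\pi_n)},\qquad\Tail_n(N)=\sum_{j>N}\nu_j.
\]
The first quantity is the smallest risk of any estimator. The second is the trace norm error of the best rank $N$ approximation to $T_n$.

\begin{theorem}[Sharp learning curve]\label{thm:learn}
Let $z_N=(\log N-b_n)/\sqrt{\bar vn}$. For all $n\ge2$ and $N\ge1$,
\[
\bigl|\Tail_n(N)-\Phi(-z_N)\bigr|+\bigl|\Risk_n(N)-\Phi(-z_N)\bigr|\le C(p,q,\gamma)\,n^{-1/4}\log n.
\]
\end{theorem}

\begin{corollary}[Sample complexity]\label{cor:sample}
Fix $\epsilon\in(0,1)$. The smallest $N$ with $\Risk_n(N)\le\epsilon$ satisfies
\[
\log N=b_n+\sqrt{\bar vn}\,\Phi^{-1}(1-\epsilon)+O(n^{1/4}\log n).
\]
The same holds for the smallest $N$ with $\Tail_n(N)\le\epsilon$.
\end{corollary}

The noise level enters only the remainder. A consensus among the rankings lowers the required sample size from factorial to exponential in $n$, and no fixed $p$ lowers it to subexponential.

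\section{Discussion: Other bandwidths and exact constants}

We have determined the limit law of the spectrum at every fixed bandwidth, and the learning curve that follows from it. The results leave three matters open. We have no closed form for $v$, $h$ or $\bar v$, although the theorems show that finite matrices approximate them at stated rates. We do not know whether the error $\log^2n$ is optimal. Finally, our constants are not uniform as $q\uparrow1$, so the results do not cover bandwidths that are rescaled with $n$.

\clearpage
\appendix
\begin{center}{\large\bf APPENDIX}\end{center}

Appendices~\ref{app:aa}, \ref{app:gauss} and~\ref{app:var} prove Propositions~\ref{prop:aa}, \ref{prop:gauss} and~\ref{prop:var}. Appendix~\ref{app:main} deduces Theorems~\ref{thm:count}--\ref{thm:trace}. Appendix~\ref{app:learn} proves Theorem~\ref{thm:learn}.

\section{Almost additivity}\label{app:aa}

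\paragraph{Notation.}
We identify an element $B=\sum_wB_w\,w$ of the group algebra $\R[\Sg_n]$ with the matrix $B(x,y)=B_{x^{-1}y}$. This respects products, and the transpose $B^*$ has coefficients $B_{w^{-1}}$. On basis vectors, $w\delta_x=\delta_{xw^{-1}}$. Write $\|B\|$ for the operator norm, which is at most $\|B\|_1=\sum_w|B_w|$. The normalized trace satisfies
\[
\tau(B):=\tr(B)/n!=B_{\mathrm{id}}=\langle\delta_x,B\delta_x\rangle\quad\text{for every }x.
\]

For an interval of positions $I$, let $\Sg_I$ be the permutations of $I$ and put $K_I=\sum_{w\in\Sg_I}q^{\ell(w)}w$. Thus $K_{[1,n]}=K_n$ and $K_\emptyset=1$. The matrix $K_I$ is a direct sum of copies of $K_{|I|}$. Elements supported on disjoint intervals commute. Also
\[
\|K_I\|_1=\prod_{j=1}^{|I|}\frac{1-q^j}{1-q}\le(1-q)^{-|I|}.
\]

Let $I,J$ be consecutive intervals, possibly empty. A \emph{shuffle} is a permutation of $I\cup J$ that is increasing on $I$ and on $J$. Every $x\in\Sg_{I\cup J}$ is uniquely $x=wuu'$ with $w$ a shuffle, $u\in\Sg_I$ and $u'\in\Sg_J$, and then $\ell(x)=\ell(w)+\ell(u)+\ell(u')$. Hence
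\begin{equation}\label{eq:factor}
K_{I\cup J}=R_{I,J}K_IK_J,\qquad R_{I,J}=\sum_{\text{shuffles }w}q^{\ell(w)}w.
\end{equation}
A shuffle is determined by the numbers $(w(i)-i)_{i\in I}$, which form a partition of $\ell(w)$. So for $0<t<1$,
\begin{equation}\label{eq:euler}
\sum_{\text{shuffles }w}t^{\ell(w)}\le\mathcal E(t):=\prod_{j\ge1}(1-t^j)^{-1}.
\end{equation}

\paragraph{Overview.}
We first compare $K_{I\cup J}$ with $K_IK_J$ as quadratic forms. We then turn this comparison into couplings of the spectral laws.

\begin{lemma}[Bounded shuffles; cf.\ \citealp{kumar2026}]\label{lem:shuffle}
There is $A=A(q)\ge1$ such that, for all consecutive $I,J$, we have $\|R_{I,J}\|_1\le A$, $\|R_{I,J}^{-1}\|\le A$, and
\begin{equation}\label{eq:loewner}
A^{-1}K_IK_J\preceq K_{I\cup J}\preceq A\,K_IK_J.
\end{equation}
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:euler}. The second uses a recursion for the inverse, of the kind introduced by \citet{bs1994}.
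\begin{enumerate}
\item \emph{Recursion.} Let $\omega_I$ reverse $I$. The element $q^{\binom k2}R_{[1,k],[k+1,n]}\,\omega_{[1,k]}$ is the sum of $q^{\ell(x)}x$ over the $x$ that decrease on $[1,k]$ and increase on $[k+1,n]$. A permutation that occurs for some $k\in[0,n]$ occurs for exactly two values, $k=x^{-1}(1)-1$ and $k=x^{-1}(1)$. The alternating sum over $k$ therefore vanishes. Multiplying it on the left by $K_n^{-1}$ and using \eqref{eq:factor},
\begin{equation}\label{eq:rec}
K_n^{-1}=\sum_{k=1}^nB_{[1,k]}K_{[k+1,n]}^{-1},\qquad B_I:=(-1)^{|I|-1}q^{\binom{|I|}2}K_I^{-1}\omega_I.
\end{equation}

\item \emph{Exponential bound.} Let $\beta_n=\|K_n^{-1}\|$, so $\beta_1=1$. For $n\ge2$, \eqref{eq:rec} gives $(1-q)\beta_n\le\sum_{k=1}^{n-1}\beta_k\beta_{n-k}$. Comparison with the Catalan recursion yields $\beta_n\le\{4/(1-q)\}^n$.

\item \emph{Uniform bound.} We may take $I=[1,m]$ and $J=[m+1,n]$, both nonempty. Iterating \eqref{eq:rec} writes $K_n^{-1}$ as the sum of $B_{I_1}\cdots B_{I_r}$ over all partitions of $[1,n]$ into intervals. The partitions that separate $m$ from $m+1$ contribute $K_I^{-1}K_J^{-1}$. Each other partition has a block $[m-b+1,m+b']$ with $b,b'\ge1$. Therefore
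\[
R_{I,J}^{-1}=K_IK_JK_n^{-1}=1+\sum_{b,b'\ge1}\bigl(K_IK_{[1,m-b]}^{-1}\bigr)\bigl(K_JK_{[m+b'+1,n]}^{-1}\bigr)B_{[m-b+1,m+b']}.
\]
By \eqref{eq:factor}, the first bracket is a shuffle sum times $K_{[m-b+1,m]}$, so its norm is at most $\mathcal E(q)(1-q)^{-b}$. The second bracket is bounded in the same way, with $b'$ in place of $b$. Thus
\[
\|R_{I,J}^{-1}\|\le1+\mathcal E(q)^2\sum_{k\ge2}(k-1)\,q^{\binom k2}\Bigl\{\frac4{(1-q)^2}\Bigr\}^k<\infty.
\]

\item \emph{Comparison.} Put $K'=K_IK_J$. The positive definite matrix $K'^{-1/2}K_{I\cup J}K'^{-1/2}$ is similar to $R_{I,J}$. Its eigenvalues lie in $[A^{-1},A]$, which is \eqref{eq:loewner}.\qedhere
\end{enumerate}
\end{proof}

\paragraph{Main result.}
Let $I=[1,m]$ and $J=[m+1,m+n]$. Write $K=K_{m+n}$ and $K'=K_IK_J$. The matrix $K'$ is the block diagonal part of $K$, where the blocks are the cosets $w(\Sg_I\times\Sg_J)$. Each block equals $K_m\otimes K_n$.

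\begin{proof}[Proof of Proposition~\ref{prop:aa}]
For (a), \eqref{eq:loewner} and the min-max principle show that the $j$th eigenvalues of $K$ and $K'$ differ by a factor of at most $A$. The logarithm of a uniformly chosen eigenvalue of $K'$ has the law of $L_m+L_n'$. We couple by using the same index $j$.

For (b), let $T=T_{m+n}$ and $T'=D^{1/2}K'D^{1/2}$. Then $T'$ is the block diagonal part of $T$, and $T\preceq AT'$. We have $\pi_{m+n}(wuu')=\varpi(w)\pi_m(u)\pi_n(u')$, where $\varpi(w)\propto p^{\ell(w)}$ is a law on shuffles. So the block of $T'$ indexed by $w$ is $\varpi(w)\,T_m\otimes T_n$.

Let $\Pi_\nu$ and $\Pi'_{\nu'}$ be the spectral projections of $T$ and $T'$. As in the two-measurement construction of \citet{tasaki2000}, give the pair of eigenvalues $(\nu,\nu')$ the mass $\nu\tr(\Pi_\nu\Pi'_{\nu'})\ge0$. The first marginal is $\nu\tr\Pi_\nu$, so $-\log\nu$ has the law of $M_{m+n}$. The second marginal is $\tr(T\Pi'_{\nu'})=\tr(T'\Pi'_{\nu'})$, because $\Pi'_{\nu'}$ is block diagonal. So $-\log\nu'$ has the law of
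\[
M_m+M_n'-\log\varpi(W),
\]
with independent terms and $W\sim\varpi$. Since $T'^{-1}\preceq AT^{-1}$,
\[
\E(\nu'/\nu)=\tr T'=1,\qquad\E(\nu/\nu')=\tr(T^2T'^{-1})\le A.
\]
Hence $\E\log^4(\nu/\nu')\le24(1+A)$.

If $p=1$, then $-\log\varpi(W)=\log(m+n)!-\log m!-\log n!$, and the claim follows. If $p<1$, then $-\log\varpi(W)\ge0$, and $\E\,\varpi(W)^{-1/2}=\sum_w\varpi(w)^{1/2}\le\mathcal E(\sqrt p)$ by \eqref{eq:euler}. So this term also has a bounded fourth moment.
\end{proof}

\section{Gaussian coupling}\label{app:gauss}

\paragraph{Overview.}
Repeated halving writes $V_n$ as a sum of coupling errors indexed by a binary tree. Errors in disjoint subtrees are independent. We apply Stein's method to this sum, in the spirit of \citet{barbour1989} and \citet{fischer2019}. In this appendix $C$ depends only on $c_0$.

We use the following standard fact \citep[Lemma~2.4]{chen2011}, in rescaled form. If $g$ is $1$-Lipschitz and $\sigma>0$, then
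\begin{equation}\label{eq:stein}
\sigma^2F'(t)-tF(t)=g(t)-\E g(\sigma G)
\end{equation}
has a solution $F$ whose derivative is Lipschitz with constant $2/\sigma^2$.

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Write $\sigma_n=\sd(V_n)$.
\begin{enumerate}
\item \emph{Mean.} Almost additivity gives $|\E V_{kn}-k\E V_n|\le kc_0$, so $|\E V_{kn}/(kn)-\E V_n/n|\le c_0/n$. Exchanging $k$ and $n$ shows that $\E V_n/n$ is a Cauchy sequence. Call its limit $\mu$. Letting $k\to\infty$ gives $|\E V_n-\mu n|\le c_0$.

\item \emph{Variance.} We have $|\sigma_{m+n}-(\sigma_m^2+\sigma_n^2)^{1/2}|\le c_0$. Fix $n$ and let $e_k=|\sigma_{kn}-\sqrt k\,\sigma_n|$. Then $e_1=0$, and for $k\ge2$,
\[
e_k\le c_0+\bigl(e_{\lceil k/2\rceil}^2+e_{\lfloor k/2\rfloor}^2\bigr)^{1/2}.
\]
By induction, $e_k\le c_0\sum_{i<j}2^{i/2}$ whenever $k\le2^j$. Hence $e_k\le4c_0\sqrt k$. Arguing as for the mean, $\sigma_n/\sqrt n$ has a limit $\sqrt v$, and $|\sigma_n-\sqrt{vn}|\le4c_0$.

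\item \emph{Tree representation.} Build a binary tree whose root has size $n$. A node $u$ of size $n_u\ge2$ has children of sizes $\lceil n_u/2\rceil$ and $\lfloor n_u/2\rfloor$. There are $n-1$ internal nodes, and the depth is $\lceil\log_2n\rceil$. In what follows, $u$ and $u'$ range over internal nodes.

Give each leaf the value $0$. Given the values at the children of $u$, draw the value at $u$ from its conditional law in the coupling of Definition~\ref{def:aa}, using fresh randomness. The value at $u$ then has the law of $V_{n_u}$. Let $\xi_u$ be that value minus the values at the children, centered to have mean zero. Then $\|\xi_u\|_{L^4}\le2c_0$, and $W=\sum_u\xi_u$ has the law of $V_n-\E V_n$.

Let $S_u$ be the sum of $\xi_{u'}$ over $u$ and its descendants. Let $Z_u$ be $S_u$ plus the sum over the strict ancestors of $u$. The variable $W-Z_u$ depends only on randomness outside the subtree of $u$. It is therefore independent of $(\xi_u,S_u)$.

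The terms at depth $j$ below $u$ are independent and centered, and there are at most $2^j$ of them. Their sum has $L^4$ norm at most $C2^{j/2}$. Summing over $j<\lceil\log_2n_u\rceil$,
\begin{equation}\label{eq:tree}
\|S_u\|_{L^4}\le C\sqrt{n_u},\qquad\|Z_u\|_{L^4}\le C(\sqrt{n_u}+\log n).
\end{equation}
Also $\sum_u(n_u+\log^2n)\le Cn\log^2n$.

\item \emph{Stein's identity.} Suppose $F'$ is Lipschitz with constant $\kappa$. Since $\E\{\xi_uF(W-Z_u)\}=0$, Taylor's formula and \eqref{eq:tree} give
\[
\Bigl|\E\{WF(W)\}-\E\Bigl\{F'(W)\sum_u\xi_uZ_u\Bigr\}\Bigr|\le\kappa\sum_u\E|\xi_u|Z_u^2\le C\kappa\,n\log^2n.
\]
Assign each pair of comparable nodes to its upper node. This shows that $\sum_u\xi_uZ_u=\sum_u\zeta_u$, where $\zeta_u=\xi_u(2S_u-\xi_u)$. In particular $\sum_u\E\zeta_u=\sum_u\E(\xi_uW)=\sigma_n^2$. As $\zeta_u$ is independent of $W-Z_u$,
\begin{align*}
\bigl|\E\{(\zeta_u-\E\zeta_u)F'(W)\}\bigr|
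&=\bigl|\E[(\zeta_u-\E\zeta_u)\{F'(W)-F'(W-Z_u)\}]\bigr|\\
&\le\kappa\|\zeta_u\|_{L^2}\|Z_u\|_{L^2}\le C\kappa(n_u+\log^2n).
\end{align*}
Summing over $u$, we obtain $|\E\{WF(W)-\sigma_n^2F'(W)\}|\le C\kappa\,n\log^2n$.

\item \emph{Conclusion.} Suppose $v>0$. For $n\ge n_0(c_0,v)$ we have $\sigma_n^2\ge vn/2$. By \eqref{eq:stein} with $\sigma=\sigma_n$,
\[
|\E g(W)-\E g(\sigma_nG)|\le Cv^{-1}\log^2n
\]
for every $1$-Lipschitz $g$. Kantorovich duality gives a coupling with this mean error. Replacing $\E V_n$ by $\mu n$ and $\sigma_n$ by $\sqrt{vn}$ costs at most $5c_0$. For $2\le n<n_0$, any coupling will do after enlarging the constant.\qedhere
\end{enumerate}
\end{proof}

\section{Variance lower bound}\label{app:var}

\paragraph{Overview.}
For each position we construct a test operator whose covariance with the logarithm of the kernel is bounded below. Each test operator is exponentially close to a local one, so their sum has second moment $O(n)$. The Cauchy--Schwarz inequality then gives a variance of order $n$.

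\paragraph{Notation.}
Write $K=K_n$, and let $s_i$ be the transposition of $i$ and $i+1$. Let $\mathcal D_i$ be the set of permutations that increase on each of $[1,i-1]$, $[i,i+1]$ and $[i+2,n]$. Put
\[
Q_i=\sum_{w\in\mathcal D_i}q^{\ell(w)}w=R_{[1,i-1],[i,n]}R_{[i,i+1],[i+2,n]},\qquad K_i^\circ=K_{[1,i-1]}(1+qs_i)K_{[i+2,n]}.
\]
By \eqref{eq:factor} and symmetry, $K=Q_iK_i^\circ=K_i^\circ Q_i^*$. For $r\ge0$, let $I_{i,r}=[i-r,i+1+r]\cap[1,n]$. Let $Q_i^{(r)}$ be the part of the sum $Q_i$ that lies in $\Sg_{I_{i,r}}$.

\paragraph{Locality.}

\begin{lemma}[Local approximation]\label{lem:local}
Both $Q_i$ and $Q_i^{(r)}$ have $\|\cdot\|_1$ norm at most $A^2$, and inverses of operator norm at most $A^2$. Moreover
\[
\|Q_i-Q_i^{(r)}\|_1+\|Q_i^{-1}-(Q_i^{(r)})^{-1}\|\le Cq^{r/2}.
\]
\end{lemma}

\begin{proof}
Each is a product of two shuffle sums, so Lemma~\ref{lem:shuffle} gives the first claim.

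Suppose that $w\in\mathcal D_i$ moves some $j<i-r$. Since $w$ increases on $[1,i-1]$, we have $w(j')>j'$ for all $j'\in[j,i-1]$. Each such $j'$ is the left member of an inversion, so $\ell(w)>r$. The case $j>i+1+r$ is symmetric. By \eqref{eq:euler},
\[
\|Q_i-Q_i^{(r)}\|_1\le q^{r/2}\sum_{w\in\mathcal D_i}q^{\ell(w)/2}\le q^{r/2}\mathcal E(\sqrt q)^2.
\]
The bound for the inverses follows from $B^{-1}-B'^{-1}=B^{-1}(B'-B)B'^{-1}$.
\end{proof}

\begin{lemma}[Sums of nearly local elements]\label{lem:sum}
Let $\phi$ be either $\tau$ or $B\mapsto\tau(KB)$. Suppose that elements $y_i\in\R[\Sg_n]$, indexed by a subset of $[1,n-1]$, satisfy $\phi(y_i)=0$ and $\|y_i\|\le C_0$. Suppose that for each $r\ge0$ there is $y_i^{(r)}\in\R[\Sg_{I_{i,r}}]$ with $\|y_i-y_i^{(r)}\|\le C_0q^{r/2}$. Then $Y=\sum_iy_i$ satisfies $\phi(YY^*)\le C(q)C_0^2\,n$.
\end{lemma}

\begin{proof}
In both cases $|\phi(B)|\le\|B\|$, and $\phi(w)=t^{\ell(w)}$ with $t=0$ or $t=q$. Lengths add for permutations of disjoint intervals. So $\phi(BB')=\phi(B)\phi(B')$ when $B$ and $B'$ are supported on disjoint intervals.

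For $|i-j|\ge2$, take $r=\lfloor|i-j|/2\rfloor-1$, so that $I_{i,r}$ and $I_{j,r}$ are disjoint. Then $|\phi(y_i^{(r)}y_j^{(r)*})|\le C_0^2q^r$, and hence $|\phi(y_iy_j^*)|\le4C_0^2q^{r/2}$. For $|i-j|\le1$, use the bound $C_0^2$. Summing over $i$ and $j$ finishes the proof.
\end{proof}

\paragraph{Main results.}

\begin{proof}[Proof of Proposition~\ref{prop:var} for $L_n$]
Let $H=\log K$, so that $\Var(L_n)=\tau\{(H-\tau(H))^2\}$. For $1\le i\le n-2$, define
\[
z_i=Ks_iK^{-1}=Q_is_iQ_i^{-1},\qquad y_i=z_is_i-s_iz_i.
\]
The two formulas for $z_i$ agree because $s_i$ commutes with $K_i^\circ$.
\begin{enumerate}
\item \emph{Second moment.} We have $\tau(y_i)=0$. By Lemma~\ref{lem:local}, replacing $Q_i$ with $Q_i^{(r)}$ changes $y_i$ by at most $Cq^{r/2}$. Lemma~\ref{lem:sum} gives $\tau(YY^*)\le Cn$ for $Y=\sum_iy_i$.

\item \emph{The covariance has a sign.} Work in an orthonormal eigenbasis of $K$. Let $S_{jl}=S_{lj}$ be the entries of $s_i$, and put $\eta_{jl}=\log(\lambda_j/\lambda_l)$. The entries of $z_i$ are $S_{jl}e^{\eta_{jl}}$. Symmetrizing in $(j,l)$ and using $t\ge\tanh t$ for $t\ge0$,
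\begin{align*}
\tau(Hy_i)&=\frac2{n!}\sum_{j,l}S_{jl}^2\log(\lambda_j)\sinh\eta_{jl}
=\frac1{n!}\sum_{j,l}S_{jl}^2\,\eta_{jl}\sinh\eta_{jl}\\
&\ge\frac1{n!}\sum_{j,l}S_{jl}^2\{2\sinh(\eta_{jl}/2)\}^2.
\end{align*}
The entries of $z_i-s_i$ are $S_{jl}e^{\eta_{jl}/2}\,2\sinh(\eta_{jl}/2)$. So for any real matrix $F$, Cauchy--Schwarz gives
\begin{equation}\label{eq:test}
\bigl[\tau\{F(z_i-s_i)\}\bigr]^2\le\tau(Hy_i)\cdot\frac1{n!}\sum_{j,l}F_{lj}^2e^{\eta_{jl}}=\tau(Hy_i)\,\tau(F^*K^{-1}FK).
\end{equation}

\item \emph{The covariance is bounded below.} Take $F=Q_is_{i+1}$. Since $z_i-s_i=(Q_is_i-s_iQ_i)Q_i^{-1}$,
\[
\tau\{F(z_i-s_i)\}=\tau(s_{i+1}Q_is_i)-\tau(s_{i+1}s_iQ_i)=(Q_i)_{s_{i+1}s_i}-(Q_i)_{s_is_{i+1}}=-q^2.
\]
Here we used that $s_is_{i+1}\in\mathcal D_i$, while $s_{i+1}s_i\notin\mathcal D_i$.

Next, $K^{-1}FK=(K_i^\circ)^{-1}s_{i+1}K_i^\circ\,Q_i^*$. Write
\[
K_i^\circ=B\,K_{[1,i-1]}K_{[i+3,n]},\qquad B=R_{\{i\},\{i+1\}}R_{\{i+2\},[i+3,n]}.
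\]
The last two factors of $K_i^\circ$ commute with $s_{i+1}$. Hence $(K_i^\circ)^{-1}s_{i+1}K_i^\circ$ is the transpose of $Bs_{i+1}B^{-1}$, and has norm at most $A^4$. It follows that $\tau(F^*K^{-1}FK)\le A^8$. By \eqref{eq:test}, $\tau(Hy_i)\ge q^4A^{-8}$.

\item \emph{Conclusion.} Since $\tau(Y)=0$,
\[
\{(n-2)q^4A^{-8}\}^2\le\bigl[\tau\{(H-\tau(H))Y\}\bigr]^2\le\Var(L_n)\,\tau(YY^*)\le Cn\Var(L_n).\qedhere
\]
\end{enumerate}
\end{proof}

For $M_n$ we use the quantum Pinsker inequality \citep{hiai1981}. If $\tilde T$ and $T$ are positive definite with unit trace, then $\tr\{\tilde T(\log\tilde T-\log T)\}$ is at least half the squared trace norm of $\tilde T-T$.

\begin{proof}[Proof of Proposition~\ref{prop:var} for $M_n$]
Write $T=T_n$ and $H=-\log T$, so that $\Var(M_n)=\tr\{T(H-\E M_n)^2\}$. For $1\le i\le n-1$, let $U_i$ be the diagonal matrix with entries $\epsilon_i(x)=\operatorname{sign}\{x(i+1)-x(i)\}$. It commutes with $D$, with $K_{[1,i-1]}$ and with $K_{[i+2,n]}$. It anticommutes with $s_i$. Put
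\[
\Gamma_i=U_iKU_i-K,\qquad\Delta_i=U_iTU_i-T=D^{1/2}\Gamma_iD^{1/2},
\]
and let $\Gamma$ and $\Delta$ be their sums over $i$. These matrices are symmetric and have zero diagonal.
\begin{enumerate}
\item \emph{Cram\'er--Rao bound.} We use the form due to \citet{yuen1973}. Apply Cauchy--Schwarz to $T^{-1/2}\Delta$ and $T^{1/2}(H-\E M_n)$. Since $\tr\Delta=0$,
\begin{equation}\label{eq:cr}
\{\tr(\Delta H)\}^2\le\tr(\Delta T^{-1}\Delta)\Var(M_n).
\end{equation}

\item \emph{Left side.} With $\tilde T=U_iTU_i$, we have $\tr(\Delta_iH)=\tr\{\tilde T(\log\tilde T-\log T)\}$. The trace norm of $\Delta_i$ is at least $|\tr(\Delta_is_i)|=2\tr(Ts_i)$. Moreover
\[
\tr(Ts_i)=q\sum_x\{\pi_n(x)\pi_n(xs_i)\}^{1/2}\ge q\sqrt p.
\]
Pinsker's inequality gives $\tr(\Delta_iH)\ge2pq^2$. Hence $\tr(\Delta H)\ge2pq^2(n-1)$.

\item \emph{Right side.} We have
\[
\tr(\Delta T^{-1}\Delta)=\sum_x\pi_n(x)\langle\Gamma\delta_x,K^{-1}\Gamma\delta_x\rangle.
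\]
Fix $x$. For $B\in\R[\Sg_n]$, let $B^{i,x}$ have coefficients $\epsilon_i(x)\epsilon_i(xw^{-1})B_w$. Then $U_iBU_i\delta_x=B^{i,x}\delta_x$. The map $B\mapsto B^{i,x}$ is linear, and it preserves supports and the norm $\|\cdot\|_1$.

Now $U_iK_i^\circ U_i=K_i^\circ\theta_i$, where $\theta_i=(1+qs_i)^{-1}(1-qs_i)$. Using $K=K_i^\circ Q_i^*$, we obtain
\[
K^{-1}\Gamma_i\delta_x=y_i\delta_x,\qquad y_i:=(Q_i^*)^{-1}\theta_i\,(Q_i^*)^{i,x}-1\in\R[\Sg_n].
\]
Let $\phi(B)=\tau(KB)$. Then $\phi(y_i)=\langle\delta_x,\Gamma_i\delta_x\rangle=0$. By Lemma~\ref{lem:local}, $\|y_i\|\le C$, and replacing $Q_i$ with $Q_i^{(r)}$ changes $y_i$ by at most $Cq^{r/2}$. These bounds are uniform in $x$. With $Y=\sum_iy_i$, Lemma~\ref{lem:sum} gives
\[
\langle\Gamma\delta_x,K^{-1}\Gamma\delta_x\rangle=\tau(Y^*KY)=\phi(YY^*)\le Cn.
\]
Thus $\tr(\Delta T^{-1}\Delta)\le Cn$, and \eqref{eq:cr} yields $\Var(M_n)\ge cn$.\qedhere
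\end{enumerate}
\end{proof}

\section{Limit laws}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Proposition~\ref{prop:aa}(a), Proposition~\ref{prop:gauss} applies to $(L_n)$. Proposition~\ref{prop:var} shows that $v>0$. Finally $\E L_n=\log(\det K_n)/n!$, so \eqref{eq:det} gives $\mu=\lim\E L_n/n=-a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Let $V_n=M_n$ if $p<1$, and $V_n=M_n-\log n!$ if $p=1$. Propositions~\ref{prop:aa}--\ref{prop:var} give the stated bounds for $V_n$, with some mean rate $\mu$ and variance rate $\bar v>0$. It remains to find the sign of $\mu$.

If $p<1$, then $V_n\ge0$. The Gaussian limit of $(V_n-\mu n)/\sqrt{\bar vn}$ is incompatible with this unless $\mu>0$. We set $h=\mu$.

If $p=1$, then $\E e^{V_n}=1$, so $\PP(V_n>\sqrt n)\to0$. The Gaussian limit is incompatible with this unless $\mu<0$. We set $h=-\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
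Let $\Lambda_n(s)=\log\E e^{sL_n}$.
\begin{enumerate}
\item \emph{Existence.} By Proposition~\ref{prop:aa}(a), $|\Lambda_{m+n}(s)-\Lambda_m(s)-\Lambda_n(s)|\le|s|\log A$. The argument for the mean in Appendix~\ref{app:gauss} gives a limit $\Lambda=\lim\Lambda_n/n$ with $|\Lambda_n(s)-n\Lambda(s)|\le|s|\log A$. The function $\Lambda$ is finite and convex. The same proposition gives $|L_n|\le n\log A$.

\item \emph{A corner would create two atoms.} Differentiability has a classical analogue for quasi-Bernoulli measures \citep{heurteaux1998}; here we argue directly. Suppose that at some $s$ the left and right derivatives of $\Lambda$ are $\alpha<\beta$. Let $\PP_s$ denote probability under the tilt $e^{sL_n-\Lambda_n(s)}$, and put $\rho=A^{-2|s|}$.

Let $\chi$ be a subsequential limit of the laws of $L_n/n$ under $\PP_s$. At $\theta$, the logarithm of their moment generating function is $\Lambda_n(s+\theta/n)-\Lambda_n(s)$. By the first step,
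\[
\rho\le\int e^{\theta(t-\beta)}\,d\chi(t)\le\rho^{-1}\qquad\text{for all }\theta>0.
\]
Letting $\theta\to\infty$ shows that $\chi$ has no mass above $\beta$, and that $\chi(\{\beta\})\ge\rho$. Negative $\theta$ gives $\chi(\{\alpha\})\ge\rho$. Hence, for each $\epsilon>0$ and $t\in\{\alpha,\beta\}$,
\[
\liminf_n\PP_s(|L_n/n-t|<\epsilon)\ge\rho.
\]

\item \emph{Two atoms would create too many.} Fix $u\in(0,1)$ and let $m=\lfloor un\rfloor$. In the coupling of Proposition~\ref{prop:aa}(a),
\[
e^{sL_n-\Lambda_n(s)}\ge\rho\,e^{sL_m-\Lambda_m(s)}\,e^{sL'_{n-m}-\Lambda_{n-m}(s)}.
\]
Restrict to the event that $L_m/m$ is within $\epsilon$ of $\alpha$ and $L'_{n-m}/(n-m)$ is within $\epsilon$ of $\beta$. This gives
\[
\liminf_n\PP_s\bigl\{|L_n/n-u\alpha-(1-u)\beta|<2\epsilon\bigr\}\ge\rho^3.
\]
Choose more than $\rho^{-3}$ distinct values of $u$, and $\epsilon$ so small that these events are disjoint. Their probabilities then sum to more than one for large $n$, a contradiction.

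\item \emph{Conclusion.} The limit $\Lambda$ is finite and differentiable on $\R$. Under this condition, the G\"artner--Ellis theorem \citep[Theorem~2.3.6]{dembo1998} gives the large deviation principle with rate function $\Lambda^*$.\qedhere
\end{enumerate}
\end{proof}

\section{Learning curve}\label{app:learn}

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
We place both quantities between two tail probabilities of $M_n$.
\begin{enumerate}
\item \emph{The tail bounds the risk from below.} This is the argument of \citet{micchelli1981}. The posterior mean lies in the span of $K_n(\cdot,X_1),\dots,K_n(\cdot,X_N)$. That space has dimension at most $N$ and is independent of $f$. By the variational characterization of $\nu_1+\dots+\nu_N$, the expected squared distance from $f$ to it is at least $\Tail_n(N)$. So $\Risk_n(N)\ge\Tail_n(N)$.

Among the eigenvalues smaller than $1/(nN)$, those with index at most $N$ sum to at most $1/n$. Therefore
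\[
\Tail_n(N)\ge\PP(M_n>\log N+\log n)-1/n.
\]

\item \emph{A projection estimator bounds the risk from above.} Let $e_j$ be orthonormal eigenfunctions in $L^2(\pi_n)$, and let $f_j=\langle f,e_j\rangle$, so that $\E f_j^2=\nu_j$. Given $f$, the average $\tilde f_j=N^{-1}\sum_iY_ie_j(X_i)$ is unbiased for $f_j$. Since $\E(Y_1^2\mid X_1)=1+\gamma^2$, we have $\E(\tilde f_j-f_j)^2\le(1+\gamma^2)/N$.

Estimate $f_j$ by $\tilde f_j$ when $\nu_j>(1+\gamma^2)/N$, and by zero otherwise. The posterior mean does at least as well, so
\begin{align*}
\Risk_n(N)&\le\sum_j\min\Bigl(\nu_j,\frac{1+\gamma^2}N\Bigr)=\E\min\Bigl\{1,\frac{(1+\gamma^2)e^{M_n}}N\Bigr\}\\
&\le\PP\bigl\{M_n>\log N-\log n-\log(1+\gamma^2)\bigr\}+1/n.
\end{align*}

\item \emph{Gaussian approximation.} By Theorem~\ref{thm:trace} and Markov's inequality, we have $|M_n-b_n-\sqrt{\bar vn}\,G|\le n^{1/4}\log n$ outside an event of probability $Cn^{-1/4}\log n$. The density of $\sqrt{\bar vn}\,G$ is at most $Cn^{-1/2}$. So both tail probabilities are within $C(p,q,\gamma)\,n^{-1/4}\log n$ of $\Phi(-z_N)$, uniformly in $N$.\qedhere
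\end{enumerate}
\end{proof}

Corollary~\ref{cor:sample} follows by inverting $\Phi$, whose derivative is bounded below near $\Phi^{-1}(\epsilon)$. Rounding $N$ to an integer is negligible, because $b_n$ grows at least linearly.

\end{document}
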